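\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{a4}
\usepackage{mathptmx}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathbb M}
\newcommand{\LL}{\mathbb L}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Norm}{\operatorname{N}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gp}{\mathfrak p}

\title{Cropped modular $L$-functions without equidistribution}
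\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $A_f$ be the abelian variety of a weight $2$ newform $f$, and let $\LL$ be
the field of definition of its endomorphisms. Gonz\'alez, Jim\'enez-Urroz and
Lario expressed the order of $L(A_f/\LL,s)$ at $s=1$ in terms of Euler products
over the primes that split completely in $\LL$. Their proof goes through
equidistribution theorems and prime number theorems with error term. We give a
short proof that needs only the analytic continuation of the series of Hecke
and Rankin, together with one positivity argument common to the CM and non-CM
cases. It also continues the relevant powers of the cropped products
meromorphically to $\Re(s)>5/6$, and it corrects a constant in the non-CM
formulae when $\LL/\Q$ is not cyclic.
\end{abstract}

\section{Introduction}

Consider a normalized newform $f=\sum_{n>0}a_nq^n$ of weight $2$, level $N$ and
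Nebentypus~$\varepsilon$. Any set $\cS$ of primes not dividing $N$ cuts out of
its $L$-function a partial Euler product
$$
L(f,\cS,s)=\prod_{p\in\cS}\frac{1}{1-a_pp^{-s}+\varepsilon(p)p^{1-2s}}\,,
\qquad \Re(s)>3/2\,.
$$
Let $A_f/\Q$ be Shimura's abelian variety attached to $f$, let $\LL$ be the
field of definition of its endomorphisms, and put $m=[\LL:\Q]$.

The pole of the Dedekind zeta function of $\LL$ is produced entirely by the set
$\cS_1$ of primes that split completely in $\LL$. In \cite{GJL}, J.~Gonz\'alez,
J.~Jim\'enez-Urroz and J.-C.~Lario asked whether these primes also determine
the order of $L(f/\LL,s)$ at $s=1$. Their main results, Theorems~5.3 and~5.5
there, consist of formulae of the shape
$$
\ord_{s=1}L(f/\LL,s)=
\begin{cases}
\ord_{s=1}L(f,\cS_1,s)^{m} & \text{if $f$ has CM,}\\[4pt]
\frac12\left(\ord_{s=1}L(f,\cS_1,s)^{2m}+\kappa\right) & \text{otherwise,}
\end{cases}
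$$
and of their consequences for $A_f$ and its simple factors. Here $\kappa$ is an
explicit integer, and in the case of complex multiplication (CM) the splitting
is understood over the CM field.

The difficulty lies in the primes of residue degree $2$. In \cite{GJL} they are
handled by deciding whether their Euler product converges at $s=1$. For CM
forms, this is done through an equidistribution theorem with error term for
prime ideals in sectors. For the other forms, it is done through the Sato--Tate
law in arithmetic progressions, based on \cite{BGHT}, and a zero-free region
and prime number theorem for twisted symmetric squares.

To find an order, however, it is enough to continue the product. We write it as
a finite product of integral powers of classical $L$-functions, and we check
that none of these vanishes at the one point that matters. No estimate for a
sum over the primes up to a given bound is needed, and neither are symmetric
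power lifts or base change. In particular, we do not reprove the distribution
and convergence results of \cite{GJL}. The argument gives
$$
\kappa=\sum_{\iota}\varepsilon(\iota)\,,
$$
where $\iota$ runs over the elements of order $2$ of $\Gal(\LL/\Q)$. This is
the constant of \cite[Theorem~5.5]{GJL} exactly when $\LL/\Q$ is cyclic. In the
remaining cases, which do occur, that statement is false as printed, because
the elements of order $2$ are miscounted, and we prove the corrected one. All
references to \cite{GJL} are to the arXiv version; we have not compared it with
the journal version.

The ingredients have a long history. The sorting of primes by residue degree
and the abscissa $5/6$ come from \cite{GJL}. That squares of primes affect an
Euler product at its centre through a second moment was found by D.~Goldfeld
\cite{goldfeld} and explained in general by K.~Conrad \cite{conrad}. Powers of
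partial zeta functions were continued by means of characters by N.~Kurokawa
\cite{kurokawa} and Y.~Hashimoto \cite{hashimoto}. The non-vanishing statements
that we need are known. We prove them anyway, by Landau's positivity argument
for Dirichlet $L$-functions (see \cite[Ch.~VI]{serre}), whose use for
convolutions goes back to A.~Ogg \cite{ogg}.

The paper is organized as follows. Section~2 lists the classical facts that we
use, reduces the problem to one sum over primes, and proves the positivity
lemma. That sum is treated in Section~3 for forms without CM and in Section~4
for forms with CM. The main results, Theorems~\ref{mainCM} and~\ref{mainnoCM},
are deduced in Section~5, which ends with the comparison of the constants.

\section{Modular $L$-functions}

We write $\cP$ for the set of primes $p\nmid N$ and $\E=\Q(\{a_n\})$. An
asterisk on an $L$-function means that the Euler factors at the primes dividing
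$N$ are omitted. For the functions below, this does not change the order at
$1$. Recall that $\dim A_f=[\E:\Q]$, that over any number field
$L^*(A_f,s)$ is the product of the $L^*({}^\sigma f,s)$ for
$\sigma:\E\hookrightarrow\overline\Q$, and that $L$-functions of abelian
varieties are invariant under isogeny and Weil restriction \cite{milne}.

The extension $\LL/\Q$ is Galois and unramified at the primes of $\cP$, and
$\varepsilon$ factors through $\Gal(\LL/\Q)$. Over $\LL$, the variety $A_f$ is
isogenous to a power of an absolutely simple variety $B_f$. More precisely:
\begin{itemize}
\item Suppose that $f$ has no CM, and let
$\F=\Q(\{a_p^2/\varepsilon(p):p\in\cP\})$. Then $\E/\F$ is Galois, and its
group consists of the embeddings $\tau$ of $\E$ for which some Dirichlet
character $\chi_\tau$, called an inner twist, satisfies
${}^\tau a_p=\chi_\tau(p)a_p$ for all $p\in\cP$. One has
$\chi_\tau^2={}^\tau\varepsilon/\varepsilon$. The field $\LL$ is the abelian
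field cut out by the $\chi_\tau$, and $\dim B_f=t\,[\F:\Q]$ with
$t\in\{1,2\}$. See \cite{ribet} and \cite[Proposition~2.1]{gola01}.
\item Suppose that $f$ has CM by an imaginary quadratic field $\K$. Then
$f=\sum\psi(\ga)q^{\Norm(\ga)}$ for a Hecke character $\psi$ of $\K$, the field
$\LL$ is an abelian extension of $\K$, and $B_f$ is an elliptic curve. See
\cite[Theorem~1.2]{gola11} and \cite[Remark~2.1]{go11}.
\end{itemize}

From analysis we take the following three facts.
\begin{itemize}
\item[(H)] (Hecke; see \cite{IK}.) The $L$-function of a cusp form, of a
non-trivial Dirichlet character, or of a Hecke character of $\K$ of infinity
type $(z/|z|)^r$ with $r\neq0$, is entire. A Dedekind zeta function is
holomorphic except for a simple pole at $1$.
\item[(R)] (Rankin \cite{rankin} and Selberg; see \cite[\S2]{shimura76} and
\cite[\S7.2]{miyake}.) Let $\sum u_nq^n$ and $\sum v_nq^n$ be cusp forms of
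weight $2$ and of the same level, with characters $\omega$ and $\omega'$ modulo
that level. Then
$$
L(\omega\overline{\omega'},2w)\sum_{n>0}u_n\overline{v_n}\,n^{-w-1}
$$
is holomorphic on $\Re(w)>0$ except for at most a simple pole at $w=1$. There
is no pole if the two forms are orthogonal for the Petersson product.
\item[(L)] (Landau; see \cite[Ch.~VI, \S2]{serre}.) If a Dirichlet series with
non-negative coefficients converges on some half-plane and its sum extends
holomorphically to $\Re(w)>0$, then it converges on $\Re(w)>0$.
\end{itemize}

For $p\in\cP$, let $d(p)$ be the residue degree of $p$ in $\LL$, so that
$\varepsilon(p)^{d(p)}=1$. Write the roots of $x^2-a_px+\varepsilon(p)p$ as
$\sqrt p\,\alpha_p$ and $\sqrt p\,\beta_p$. By Eichler, Shimura and Weil,
$|\alpha_p|=|\beta_p|=1$. We put $c(p^k)=\alpha_p^k+\beta_p^k$. Since
$\alpha_p\beta_p=\varepsilon(p)$, we have
\begin{equation}\label{square}
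|c(p^k)|\leq2\,,\qquad c(p^{2k})=\varepsilon(p)^k\left(|c(p^k)|^2-2\right).
\end{equation}
There are $m/d(p)$ primes of $\LL$ above $p$, each with Frobenius eigenvalues
$(\sqrt p\,\alpha_p)^{d(p)}$ and $(\sqrt p\,\beta_p)^{d(p)}$. Hence
\begin{equation}\label{log}
\log L^*(f/\LL,s)=m\sum_{d(p)\mid k}\frac{c(p^k)}{k\,p^{k(s-1/2)}}\,,
\qquad\Re(s)>3/2\,.
\end{equation}
Here and below, such a sum runs over all $p\in\cP$ and all positive multiples
$k$ of $d(p)$.

Following \cite{GJL}, let $\cS_1$ consist of the $p\in\cP$ with $d(p)=1$ and,
if $f$ has CM by $\K$, also of those with $d(p)=2$ that are inert in $\K$. Let
$\cS_2$ consist of the other $p\in\cP$ with $d(p)=2$. The first lemma reduces
our problem to the function
$$
T(w)=\sum_{p\in\cS_2}\frac{c(p^2)}{p^{w}}\,,\qquad\Re(w)>1\,.
$$

\begin{lema}\label{reduction}
There is a holomorphic function $h$ on $\Re(s)>5/6$ such that, for
$\Re(s)>3/2$,
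$$
L^*(f/\LL,s)=L(f,\cS_1,s)^m\,\exp\left(\frac m2\,T(2s-1)+h(s)\right).
$$
\end{lema}

\noindent{\bf Proof.} The terms of (\ref{log}) with $p\in\cS_1$ add up to
$m\log L(f,\cS_1,s)$. Indeed, no $k$ is missing if $d(p)=1$, and if $p$ is
inert in the CM field, then $a_p=0$ and $c(p^k)=0$ for odd $k$. Among the other
terms, none has $k=1$, and those with $k=2$ add up to $\frac m2T(2s-1)$. Those
with $k\geq3$ form a Dirichlet series $h(s)$ that converges absolutely when
$3(\Re(s)-1/2)>1$. \hfill$\Box$

\vskip 0.2cm

The second lemma will supply the non-vanishing. For $\Re(w)>1$, set
$$
Z(w)=\exp\Bigg(m\sum_{d(p)\mid k}\frac{|c(p^k)|^2}{k\,p^{kw}}\Bigg).
$$

\begin{lema}\label{positivity}
The function $Z$ does not extend holomorphically to $\Re(w)>0$.
\end{lema}

\noindent{\bf Proof.} The Dirichlet series $\log Z$ has non-negative
coefficients, so they are bounded by the corresponding coefficients of its
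exponential $Z$. If $Z$ extended, then by (L) both series would converge at
$w=1/2$. By (\ref{square}), for each $p$ at least one of $|c(p)|$ and
$|c(p^2)|$ is $\geq1$. So every prime with $d(p)=1$ contributes at least
$m/(2p)$ to the series $\log Z$ at $w=1/2$. But $\sum_{d(p)=1}1/p$ diverges,
because $\zeta_\LL$ has a pole at $1$. \hfill$\Box$

\vskip 0.2cm

For functions $U$ and $V$ on $\Re(w)>1$, we shall write $U\approx V$ when $U/V$
extends to a holomorphic function without zeros on $\Re(w)>1/2$. Thus, up to
$\approx$, the logarithm of each Euler product in $w$ below may be replaced by
its terms in $p^{-w}$ with $p$ prime.

\section{Primes of degree two in the non-CM case}

Here $f$ has no CM. Let $J$ be the set of elements of order $2$ of the abelian
group $G=\Gal(\LL/\Q)$, and put $\kappa=\sum_{\iota\in J}\varepsilon(\iota)$.
We regard the characters $\chi$ of $G$, including the trivial one $\chi_0$, as
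Dirichlet characters modulo a fixed power $M$ of $N$. Then
$f_\chi=\sum\chi(n)a_nq^n$ is a cusp form of level $M^2$ and character
$\varepsilon\chi^2$. By (\ref{log}) and orthogonality of characters,
$L^*(f/\LL,s)=\prod_\chi L(f_\chi,s)$, which is entire.

\begin{prop}\label{propnoCM}
The function $\exp(m\,T(w))$ extends meromorphically to $\Re(w)>1/2$, and its
order at $w=1$ is $\kappa$.
\end{prop}

\noindent{\bf Proof.} The function attached by (R) to $f_\chi$ and
$f_{\chi_0}$ is
$$
R(\chi,w)=L(\chi^2,2w)\sum_{n>0}\frac{\chi(n)|a_n|^2}{n^{w+1}}
=\exp\Bigg(\sum_{p\in\cP}\sum_{k\geq1}
\frac{\chi(p)^k|c(p^k)|^2}{k\,p^{kw}}\Bigg).
$$
The second equality is the usual Euler product of a convolution, that is, the
identity
$$
\sum_{k\geq0}\frac{|a_{p^k}|^2}{p^k}\,x^k=
\frac{1-x^2}{(1-x)^2(1-\alpha_p\overline{\beta_p}\,x)
(1-\overline{\alpha_p}\beta_p\,x)}
$$
at $x=\chi(p)p^{-w}$. If $\chi\neq\chi_0$, then $\chi(p)a_p\neq a_p$ for some
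$p\in\cP$, since $f$ has no CM. The forms $f_\chi$ and $f_{\chi_0}$ then have
different eigenvalues for the $p$-th Hecke operator, which is normal, so they
are orthogonal.

Now consider the two factorizations
$$
Z(w)=\prod_\chi R(\chi,w)\,,\qquad \zeta_\LL^*(w)=\prod_\chi L(\chi,w)\,.
$$
In each of them, by (R) and (H), the only possible singularity of a factor on
$\Re(w)>0$ is a simple pole at $w=1$ for $\chi=\chi_0$. Both products do have a
pole, by Lemma~\ref{positivity} and (H). So that pole is present, and no other
factor vanishes at $w=1$:
\begin{equation}\label{orders}
\ord_{w=1}R(\chi,w)=\ord_{w=1}L(\chi,w)=
\begin{cases}-1&\text{if $\chi=\chi_0$,}\\ \phantom{-}0&\text{otherwise.}
\end{cases}
\end{equation}

Put $e_\chi=\sum_{\iota\in J}\varepsilon(\iota)\chi(\iota)$. This is an
integer, since each term is $\pm1$. For $p\in\cP$, the sum
$$
\sum_\chi e_\chi\,\chi(p)=
\sum_{\iota\in J}\varepsilon(\iota)\sum_\chi\chi(\iota\Frob_p)
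$$
equals $m\,\varepsilon(p)$ if $p\in\cS_2$ and $0$ otherwise. By (\ref{square}),
it follows that
$$
m\,T(w)=\sum_\chi e_\chi\sum_{p\in\cP}
\frac{\chi(p)\left(|c(p)|^2-2\right)}{p^w}\,,
$$
and therefore
$$
\exp(m\,T(w))\approx
\prod_\chi\left(\frac{R(\chi,w)}{L(\chi,w)^2}\right)^{e_\chi}.
$$
By (\ref{orders}), the right-hand side has order $e_{\chi_0}=\kappa$ at $w=1$.
\hfill$\Box$

\section{Primes of degree two in the CM case}

Here $f$ has CM by $\K$. Let $\xi(\ga)=\psi(\ga)/\sqrt{\Norm(\ga)}$, a Hecke
character of infinity type $z/|z|$. In this section $\chi$ runs over the $m/2$
characters of $\Gal(\LL/\K)$, viewed as Hecke characters of finite order. Let
$\gp$ be a prime of $\K$ above $p\in\cP$, and let $d(\gp)$ be its residue
degree in $\LL$. If $p$ splits in $\K$, then $d(p)=d(\gp)$ and
$\{\alpha_p,\beta_p\}=\{\xi(\gp),\xi(\overline\gp)\}$. If $p$ is inert, then
$d(p)=2d(\gp)$ and $\alpha_p^2=\beta_p^2=\xi(\gp)$. Hence, for $r\geq1$,
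\begin{equation}\label{hecke}
2\sum_\chi\log L^*(\xi^r\chi,w)
=m\sum_{d(\gp)\mid j}\frac{\xi(\gp)^{rj}}{j\,\Norm(\gp)^{jw}}
=m\sum_{d(p)\mid k}\frac{c(p^{rk})}{k\,p^{kw}}\,,
\end{equation}
where $k=j$ for split primes and $k=2j$ for inert ones. The case $r=1$ shows
that $L^*(f/\LL,s)=\prod_\chi L^*(\xi\chi,s-1/2)^2$, which is entire.

\begin{prop}\label{propCM}
The function $\exp(\frac m2\,T(w))$ extends meromorphically to $\Re(w)>1/2$,
and its order at $w=1$ is $0$.
\end{prop}

\noindent{\bf Proof.} When $d(p)\mid k$, formula (\ref{square}) reads
$|c(p^k)|^2=2+c(p^{2k})$. So the case $r=2$ of (\ref{hecke}) gives
$$
Z(w)=\Big(\zeta_\LL^*(w)\prod_\chi L^*(\xi^2\chi,w)\Big)^2.
$$
If some $L^*(\xi^2\chi,w)$ vanished at $w=1$, then $Z$ would be entire by (H),
against Lemma~\ref{positivity}. Hence none of them vanishes there.

Let $e_\chi\in\Z$ be the sum of the values of $\chi$ on the elements of order
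$2$ of $\Gal(\LL/\K)$. Then $\sum_\chi e_\chi\,\chi(\gp)$ equals $m/2$ if
$d(\gp)=2$ and $0$ otherwise. Therefore
$$
\frac m2\,T(w)=\sum_\chi e_\chi\sum_{p\in\cP}\ \sum_{\Norm(\gp)=p}
\frac{\xi(\gp)^2\chi(\gp)}{p^w}\,,
$$
so that $\exp(\frac m2\,T(w))\approx\prod_\chi L^*(\xi^2\chi,w)^{e_\chi}$. This
product is meromorphic and has order $0$ at $w=1$. \hfill$\Box$

\section{Orders of the cropped products at $s=1$}

We can now prove the main theorems. In \cite[Remark~3.1]{GJL}, the order of a
function $H$ is defined as the integer $r$ for which $H(s)/(s-1)^r$ has a
finite non-zero limit as $s\to1$ with $\Re(s)>1$. Our functions turn out to be
meromorphic at $s=1$, so this is their order in the usual sense.

\subsection{The main theorem for the CM case}

\begin{teo}\label{mainCM}
Let $f$ have CM by $\K$, and let $E/\LL$ be an elliptic curve such that
$E^{\dim A_f}$ is isogenous to $A_f$ over $\LL$. Then $L(f,\cS_1,s)^m$ extends
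meromorphically to $\Re(s)>5/6$, and
$$
\ord_{s=1}L(E/\LL,s)=\ord_{s=1}L(f/\LL,s)=\ord_{s=1}L(f,\cS_1,s)^{m}\,.
$$
If in addition $A_f$ and $\Res_{\LL/\M}(E)$ are isogenous over a subfield $\M$
of $\K$, then
$$
\ord_{s=1}L(A_f/\Q,s)=\frac{1}{[\M:\Q]}\ord_{s=1}L(f,\cS_1,s)^{m}\,.
$$
\end{teo}

\noindent{\bf Proof.} The continuation and the second equality follow from
Lemma~\ref{reduction} and Proposition~\ref{propCM}. At a prime of $\LL$ above
$p\in\cP$, the number $(\sqrt p\,\alpha_p)^{d(p)}$ is a Frobenius eigenvalue of
$A_f$, hence of $E$. The other eigenvalue of $E$ is its complex conjugate,
which is $(\sqrt p\,\beta_p)^{d(p)}$ because $\varepsilon(p)^{d(p)}=1$. Thus
$L^*(E/\LL,s)=L^*(f/\LL,s)$, which gives the first equality. Under the last
hypothesis,
$$
L^*(E/\LL,s)=L^*(A_f/\M,s)=L^*(A_f/\Q,s)^{[\M:\Q]}\,,
$$
where for $\M=\K$ we use that $a_p=0$ at the inert primes. \hfill$\Box$

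\subsection{The main theorem for the non-CM case}

Let $\cI$ be a set of embeddings of $\E$ into $\overline\Q$ containing exactly
one extension of each embedding of $\F$, and put
$L_1(s)=\prod_{\sigma\in\cI}L({}^\sigma f,\cS_1,s)$.

\begin{teo}\label{mainnoCM}
Let $f$ have no CM. Then $L(f,\cS_1,s)^{2m}$ and $L_1(s)^{2m}$ extend
meromorphically to $\Re(s)>5/6$, and
\begin{align*}
\ord_{s=1}L(f/\LL,s)&=\frac12\left(\ord_{s=1}L(f,\cS_1,s)^{2m}+\kappa\right),\\
\ord_{s=1}L(B_f/\LL,s)&=
\frac t2\left(\ord_{s=1}L_1(s)^{2m}+\kappa\,[\F:\Q]\right),\\
\ord_{s=1}L(A_f/\LL,s)&=
\frac{[\E:\F]}2\ord_{s=1}L_1(s)^{2m}+\frac{\kappa}2\,[\E:\Q]\,.
\end{align*}
If in addition $A_f$ and $\Res_{\LL/\Q}(B_f)$ are isogenous over $\Q$, then
$$
\ord_{s=1}L(A_f/\Q,s)=
\frac12\left(\ord_{s=1}L_1(s)^{2[\E:\F]}+\kappa\,[\F:\Q]\right).
$$
\end{teo}

\noindent{\bf Proof.} Square the identity of Lemma~\ref{reduction} and apply
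Proposition~\ref{propnoCM}. This gives the continuation of $L(f,\cS_1,s)^{2m}$
and the first formula. The same holds for every ${}^\sigma f$, with the same
field $\LL$ and, since $\varepsilon(\iota)=\pm1$ for $\iota\in J$, the same
$\kappa$.

For $p\in\cS_1$ we have $\varepsilon(p)=1$ and $\chi_\tau(p)=1$ for all $\tau$,
so $a_p\in\F$. Thus $L({}^\sigma f,\cS_1,s)$ depends only on the restriction of
$\sigma$ to $\F$. Adding the first formula over all embeddings of $\E$ gives
the third. The second follows because $A_f$ is isogenous to $B_f^{[\E:\F]/t}$
over $\LL$.

Under the last hypothesis, $L(A_f/\Q,s)=L(B_f/\LL,s)$, and comparing dimensions
gives $[\E:\F]=mt$. The $a_p$ with $p\in\cP$ generate $\E$, so
$\tau\mapsto\chi_\tau$ is injective and $[\E:\F]\leq m$. Hence $t=1$ and
$m=[\E:\F]$, and the last formula is the second one. \hfill$\Box$

\vskip 0.2cm

In \cite[Theorem~5.5]{GJL} these formulae are stated for
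$\cS_2\neq\emptyset$, with $n_1-n_2$ in place of $\kappa$. There $n$ is the
order of $\varepsilon$, the integer $n_1$ is defined by $2^{n_1}=m/n$, and
$n_2$ is $0$ for $n$ odd and $1$ for $n$ even. The two constants compare as
follows.

\begin{lema}\label{constant}
One has $\kappa=2^{n_1}-1$ if $n$ is odd, and $\kappa=-1$ if $n$ is even. In
particular, $\kappa=n_1-n_2$ if and only if $\LL/\Q$ is cyclic.
\end{lema}

\noindent{\bf Proof.} For $\tau\in\Gal(\E/\F)$ we can write
${}^\tau\varepsilon=\varepsilon^a$ with $a$ odd, and then
$\chi_\tau\,\varepsilon^{(1-a)/2}$ has trivial square. So the character group
of $G$ is generated by $\varepsilon$ and characters of order $2$. Hence
$G\simeq\Z/n\Z\times(\Z/2\Z)^{n_1}$, with $\varepsilon$ faithful on the first
factor and trivial on the second. Now $\kappa+1$ is the sum of $\varepsilon$
over the subgroup $J\cup\{1\}$. If $n$ is odd, this subgroup is the second
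factor and the sum is $2^{n_1}$. If $n$ is even, $\varepsilon$ is non-trivial
on it and the sum is $0$. It follows that $\kappa=n_1-n_2$ exactly when
$n_1+n_2\leq1$, that is, when $G$ is cyclic. \hfill$\Box$

\begin{rem}
The difference arises in the proof of \cite[Lemma~5.3]{GJL}, where the numbers
of $\iota\in J$ with $\varepsilon(\iota)=1$ and with $\varepsilon(\iota)=-1$
are taken to be $n_1$ and $n_2$. They are $2^{n_1}-1$ and $2^{n_1}n_2$. With
these values, the argument of \cite{GJL} also leads to $\kappa$.
\end{rem}

\begin{rem}
Non-cyclic fields do occur. Let $\chi_5$ and $\chi_{29}$ be the quadratic
characters of conductors $5$ and $29$. Let $g$ be a newform of weight $2$,
level $29$ and character $\chi_{29}$; its field of coefficients is
$\Q(\sqrt{-5})$ (see \cite[\S7.7]{shimura71}). It has no CM, since no imaginary
quadratic field is unramified outside $29$. Take $f=g\otimes\phi$, where $\phi$
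has order $4$ and conductor $5$. Conjugating $\sqrt{-5}$ multiplies $a_p$ by
$\chi_{29}(p)$, and conjugating $\sqrt{-1}$ multiplies it by $\chi_5(p)$. These
conjugations are independent, so $\LL=\Q(\sqrt5,\sqrt{29})$. Since
$\varepsilon=\chi_5\chi_{29}$, we get $\kappa=-1$, whereas $n_1-n_2=0$.
\end{rem}

We finish with an application. Its parity statement was obtained in
\cite[Proposition~5.2]{GJL} for abelian surfaces with quaternionic
multiplication.

\begin{coro}
If $f$ has no CM and $m$ is even, then $\ord_{s=1}L(f,\cS_1,s)^{2m}$ is an odd
integer $\geq-\kappa$. Consequently, $L(f,\cS_1,s)^m$ has no meromorphic
continuation to a neighbourhood of $s=1$.
\end{coro}

\noindent{\bf Proof.} By Theorem~\ref{mainnoCM}, this order equals
$2\ord_{s=1}L(f/\LL,s)-\kappa$. The function $L^*(f/\LL,s)$ is entire, and
$\kappa$ is odd by Lemma~\ref{constant}. A function of odd order is not the
square of a meromorphic function. \hfill$\Box$

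\end{document}
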